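\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{prob*}{Problem}
\newtheorem*{rem}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Weak maps and the non-functoriality of matroid Kazhdan--Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elias, Miyata, Proudfoot and Vecchi lifted several valuative invariants of matroids to functors on the category of rank-preserving weak maps, in such a way that subdivisions of base polytopes become exact sequences. For the Kazhdan--Lusztig polynomial they obtained a lift only up to taking an Euler characteristic. We show that this cannot be improved: no nonconstant coefficient of the Kazhdan--Lusztig polynomial, or of its inverse, is the dimension of a valuative functor over any field. In fact, any complex of valuative functors whose Euler characteristic is the coefficient of $t^i$ has odd homology of dimension exponential in $i$ on some matroid.

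We also show, without assuming valuativity, that matroid intersection cohomology and its stalk cannot be made into functors which extend the action of automorphisms and send weak maps to surjections.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Categorical valuations}

We identify a matroid on $[n]=\{1,\ldots,n\}$ with its set of bases. When $N\subseteq M$, the identity of $[n]$ is called a rank-preserving \emph{weak map} $M\to N$. An invariant of matroids is \emph{valuative} if it satisfies inclusion--exclusion whenever a base polytope is subdivided into smaller base polytopes. The simplest subdivision is a \emph{split}, in which a hyperplane cuts $M$ into two matroids $M'$ and $M''$.

Elias, Miyata, Proudfoot and Vecchi \cite{EMPV} introduced the corresponding notion for functors. Their \emph{valuative functors} send weak maps to linear maps and subdivisions to exact sequences. In particular, a split gives an exact sequence
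\begin{equation}\label{eq:exact}
0\to\Phi(M)\to\Phi(M')\oplus\Phi(M'')\to\Phi(M'\cap M'')\to 0.
\end{equation}
Say that $\Phi$ is a \emph{lift} of the invariant $\dim\Phi$. They proved that the Orlik--Solomon algebra lifts the Poincar\'e polynomial, and they constructed lifts of the Chow and augmented Chow polynomials.

The Kazhdan--Lusztig polynomial $P_M(t)$ of Elias, Proudfoot and Wakefield \cite{EPW} has the two properties that a lift obviously requires. It is valuative, by a theorem of Ardila and Sanchez \cite{AS}, and its coefficients are nonnegative, by a theorem of Braden, Huh, Matherne, Proudfoot and Wang \cite{BHMPW}. However, what is lifted in \cite{EMPV} is a two-variable extension, from which $P_M(t)$ is recovered as an Euler characteristic. This leaves the following question open.

\begin{prob*}
Does $P_M(t)$ itself lift to a valuative functor?
\end{prob*}

The answer is no, for every coefficient other than the constant term. The same holds for the inverse Kazhdan--Lusztig polynomial $Q_M(t)$ of Gao and Xie \cite{GX}. Recall that in rank $d>0$ both polynomials have degree less than $d/2$.

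\begin{thm*}[Theorem~\ref{thm:no-lift}]
Let $0<i<d/2$ and $n\geq d+4$. Over any field, neither $[t^i]P_M(t)$ nor $[t^i]Q_M(t)$ has a lift on the loopless matroids of rank $d$ on $[n]$.
\end{thm*}

No compatibility with relabelings of the ground set is assumed here. One might hope to get from an Euler characteristic to a dimension by finding a natural differential with no odd homology. Our argument shows that this fails by a wide margin. Write $C_i=\frac{1}{i+1}\binom{2i}{i}$ for the Catalan numbers.

\begin{thm*}[Theorem~\ref{thm:homology}]
Let $0<i<d/2$ and $n\geq d+2i+1$. If a complex of valuative functors on the loopless matroids of rank $d$ on $[n]$ has Euler characteristic $[t^i]P_M(t)$, then on some matroid its odd homology has dimension greater than $C_i/18$.
\end{thm*}

\subsection{Weak maps and intersection cohomology}

One reason to want functors is that they prove inequalities. A weak map induces a surjection of Orlik--Solomon algebras, and this explains Lucas's theorem \cite{Lucas} that the unsigned Whitney numbers of the first kind cannot increase under weak maps. It has been conjectured that $P_M(t)-P_N(t)$ likewise has nonnegative coefficients for each weak map $M\to N$ of loopless matroids, and that the same is true of the $Z$-polynomial; see \cite{EMPV}. The case where $M$ is uniform is a conjecture of Gedeon, proved in the recent preprint \cite{upper}.

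By \cite{BHMPW}, the $Z$-polynomial and $P_M(t)$ are the graded dimensions of the intersection cohomology $\IH(M)$ and of its stalk at the empty flat, which we denote by $\KL(M)$. Both are representations of $\Aut(M)$. The monotonicity conjecture would follow if weak maps acted on these spaces by surjections. We show that no such action exists, whether valuative or not.

\begin{thm*}[Theorems~\ref{thm:stalk} and \ref{thm:IH}]
None of the spaces $\KL^i(M)$ for $i>0$, nor $\IH^1(M)$, can be made into a functor of $M$ which extends the action of automorphisms and sends every weak map of loopless matroids to a surjection.
\end{thm*}

These results concern functors, and we do not decide the numerical monotonicity conjecture. Nor do we decide whether the $Z$-polynomial has a lift whose maps are allowed to be non-surjective.

\section{An inequality for functors on matroids}
\label{sec:inequality}

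\subsection{Splits}

Let $\Mat_{d,n}$ be the category whose objects are the loopless matroids of rank $d$ on $[n]$, with one arrow $M\to N$ if $N\subseteq M$ and none otherwise. A \emph{functor on $\Mat_{d,n}$} will mean a covariant functor to finite-dimensional vector spaces over a fixed field. Contravariant functors are covered by taking duals.

\begin{defn}
Let $M\in\Mat_{d,n}$, let $S\subseteq[n]$, and let $s$ be an integer. The pair
\begin{equation*}
M'=\{B\in M:\#(B\cap S)\leq s\},\qquad M''=\{B\in M:\#(B\cap S)\geq s\}
\end{equation*}
is a \emph{split} of $M$ if $M'$ and $M''$ are matroids and neither equals $M$.
\end{defn}

Along an edge of the base polytope of $M$, the function $\sum_{e\in S}x_e$ changes by at most $1$. So the hyperplane where it equals $s$ cuts this polytope into the base polytopes of $M'$ and $M''$, and their common face is the base polytope of $M'\cap M''$. That face contains a relative interior point of the original polytope, all of whose coordinates are positive. Hence $M'$, $M''$ and $M'\cap M''$ are loopless. Note also that $M'\cap M''$ is the direct sum of a matroid on $S$ and a matroid on $[n]\setminus S$, both of positive rank.

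\begin{defn}
A functor $\Phi$ on $\Mat_{d,n}$ is \emph{valuative} if \eqref{eq:exact} is exact for every split, the map to $\Phi(M'\cap M'')$ being the difference of the two natural maps. The \emph{defect} of an arbitrary functor $\Phi$ is the maximum, over all splits, of
\begin{equation*}
\dim\ker\bigl(\Phi(M)\to\Phi(M')\oplus\Phi(M'')\bigr).
\end{equation*}
\end{defn}

A valuative functor has defect $0$. The definition in \cite{EMPV} asks for exactness for all subdivisions, so our nonexistence results apply to it as well.

We need only a few splits. Suppose $3\leq d\leq n-2$, and let $U=U_{d,n}$ be the uniform matroid. For subsets $Z\subset X\subset W$ of $[n]$ of sizes $d-1$, $d$, $d+1$, define
\begin{align*}
M_X&=\{B\in U:B\neq X\}, & T_X&=\{B\in U:\#(B\cap X)\geq d-1\},\\
N_Z&=\{B\in U:B\not\supseteq Z\}, & V_Z&=\{B\in U:\#(B\cap Z)\geq d-2\},\\
N_{Z,W}&=\{B\in V_Z:B\not\subseteq W\}, & R_{Z,W}&=\{B\in V_Z:\#(B\cap W)\geq d-1\}.
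\end{align*}

\begin{lem}\label{lem:splits}
With this notation, the following hold.
\begin{enumerate}[(a)]
\item $(M_X,T_X)$ is a split of $U$.
\item $(N_Z,V_Z)$ is a split of $U$.
\item If $n\geq d+3$, then $(N_{Z,W},R_{Z,W})$ is a split of $V_Z$. If $n=d+2$, then $R_{Z,W}=V_Z$.
\item $(R_{Z,W}\setminus\{X\},T_X)$ is a split of $R_{Z,W}$.
\end{enumerate}
\end{lem}

\begin{proof}
The four pairs arise by taking $(S,s)$ to be $(X,d-1)$, $(Z,d-2)$, $(W,d-1)$ and $(X,d-1)$ respectively; for the last one, observe that $T_X\subseteq R_{Z,W}$. Each family is defined by upper and lower bounds on intersections with the members of a chain of subsets, so it is a lattice path matroid if it is nonempty \cite{BMN}.

In every case $B=X$ is a basis with $\#(B\cap S)>s$. A basis with $\#(B\cap S)<s$ consists of:
\begin{enumerate}[(a)]
\item $d-2$ elements of $X$ and two elements outside $X$;
\item $d-3$ elements of $Z$ and three elements outside $Z$;
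\item $d-2$ elements of $Z$ and two elements outside $W$, provided $n\geq d+3$;
\item $d-2$ elements of $Z$, the element of $W\setminus X$, and one element outside $W$.
\end{enumerate}
Finally, if $n=d+2$ then every $d$-set has at least $d-1$ elements in $W$.
\end{proof}

\subsection{Overlapping kernels}

Given a functor $\Phi$ on $\Mat_{d,n}$ and a $d$-set $X$, put
\begin{equation*}
K_X=\ker\bigl(\Phi(U)\to\Phi(M_X)\bigr).
\end{equation*}
For a valuative functor, two such kernels fit in a small space when the $d$-sets differ in one element, while the kernels of $d$-sets which pairwise differ in two elements are independent. We play these facts against each other.

\begin{prop}\label{prop:inequality}
Let $3\leq k\leq\min(d,n-d)$. Put $X=[d]$, and for $j\in[k]$ put
\begin{equation*}
Z_j=X\setminus\{j\},\qquad Y_j=Z_j\cup\{d+j\},\qquad W_j=X\cup\{d+j\}.
\end{equation*}
If $\Phi$ is a functor on $\Mat_{d,n}$ of defect at most $\epsilon$, then
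\begin{equation*}
(k-1)\dim K_X+\sum_{j=1}^k\dim K_{Y_j}\leq\sum_{j=1}^k\dim\Phi(R_{Z_j,W_j})+3k\epsilon.
\end{equation*}
\end{prop}

\begin{proof}
Fix $j$ and write $L=K_X+K_{Y_j}$. Both $X$ and $Y_j$ contain $Z_j$ and are contained in $W_j$. Therefore the arrows $U\to N_{Z_j}$ and $U\to N_{Z_j,W_j}$ each factor through $M_X$ and also through $M_{Y_j}$. It follows that $L$ maps to zero in $\Phi(N_{Z_j})$ and in $\Phi(N_{Z_j,W_j})$.

By Lemma~\ref{lem:splits}(b), the kernel of $L\to\Phi(V_{Z_j})$ has dimension at most $\epsilon$. The image of this map goes to zero in $\Phi(N_{Z_j,W_j})$, so by Lemma~\ref{lem:splits}(c) it maps to $\Phi(R_{Z_j,W_j})$ with a kernel of dimension at most $\epsilon$. Thus $\dim L\leq\dim\Phi(R_{Z_j,W_j})+2\epsilon$, or equivalently,
\begin{equation}\label{eq:overlap}
\dim(K_X\cap K_{Y_j})\geq\dim K_X+\dim K_{Y_j}-\dim\Phi(R_{Z_j,W_j})-2\epsilon.
\end{equation}

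Next consider the natural map
\begin{equation*}
\pi:K_X\to\bigoplus_{l=1}^k\Phi(T_{Y_l}).
\end{equation*}
If $l\neq j$ then $\#(Y_j\cap Y_l)=d-2$, so $T_{Y_l}\subseteq M_{Y_j}$, and $K_{Y_j}$ maps to zero in $\Phi(T_{Y_l})$. Hence $\pi(K_X\cap K_{Y_j})$ lies in the $j$th summand. By Lemma~\ref{lem:splits}(a), the kernel of $K_{Y_j}\to\Phi(T_{Y_j})$ has dimension at most $\epsilon$. We conclude that
\begin{equation*}
\dim K_X\geq\dim\pi(K_X)\geq\sum_{j=1}^k\bigl(\dim(K_X\cap K_{Y_j})-\epsilon\bigr).
\end{equation*}
Substituting \eqref{eq:overlap} and rearranging gives the result.
\end{proof}

\begin{ex}\label{ex:rank-three}
In rank $3$, the linear coefficient of $P_M(t)$ is the number of lines minus the number of points \cite{EPW}. Take $n=6$. The coefficient is $15-6=9$ for $U$ and $13-6=7$ for $M_X$. The simplification of $R_{Z,W}$ has five points, exactly three of them collinear, so its coefficient is $8-5=3$.

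A lift would therefore have $\dim K_X\geq2$ for all $X$, and Proposition~\ref{prop:inequality} with $k=3$ would give $10\leq9$. Concretely, the two-dimensional space $K_{123}$ would have to meet each of the three independent spaces $K_{234}$, $K_{135}$, $K_{126}$ nontrivially.
\end{ex}

\section{Kazhdan--Lusztig coefficients have no lift}
\label{sec:no-lift}

\subsection{The top coefficient}

The polynomials $P_M(t)$ for loopless $M$ are characterized by three conditions \cite{PXY,BV}: $P_M(t)=1$ in rank $0$; $\deg P_M(t)<\rk(M)/2$ in positive rank; and the \emph{$Z$-polynomial}
\begin{equation*}
\sum_{F}t^{\rk F}P_{M/F}(t),
\end{equation*}
the sum running over flats, is palindromic of degree $\rk M$. The polynomials $Q_M(t)$ satisfy the first two conditions, and in positive rank they are determined by
\begin{equation}\label{eq:inverse}
\sum_F(-1)^{\rk F}Q_{M|F}(t)P_{M/F}(t)=0.
\end{equation}
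Both $P_M(t)$ and $Q_M(t)$ depend only on the simplification of $M$, are multiplicative under direct sums, and equal $1$ in rank $1$ \cite{EPW,GX}.

\begin{defn}
If $M$ is loopless of rank $2i+1$, let $\tau(M)=[t^i]P_M(t)$. If $M$ has even rank, let $\tau(M)=0$.
\end{defn}

The degree bound shows that $\tau$ vanishes on a direct sum of two matroids of positive rank. It also shows that in rank $2i+1$ only the bottom and top flats contribute to the coefficient of $t^i$ in \eqref{eq:inverse}. Thus $[t^i]Q_M(t)=\tau(M)$ in that rank, as observed by Vecchi \cite{Vecchi}. Since $P_M(t)$ is valuative \cite{AS} and $\tau(M'\cap M'')=0$, every split satisfies
\begin{equation}\label{eq:additive}
\tau(M)=\tau(M')+\tau(M'').
\end{equation}

We use two further known results. Proudfoot, Wakefield and Young \cite{PWY} computed the Kazhdan--Lusztig polynomial of a circuit, and their formula gives
\begin{equation}\label{eq:circuit}
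\tau(U_{2i+1,2i+2})=C_{i+1}\qquad(i\geq0).
\end{equation}
The other is the deletion formula.

\begin{thm}[Braden--Vysogorets \cite{BV}]\label{thm:deletion}
If $M$ is simple and $e$ is not a coloop of $M$, then
\begin{equation*}
P_M(t)=P_{M\setminus e}(t)-tP_{M/e}(t)+\sum_F\tau\bigl(M/(F\cup e)\bigr)\,t^{(\rk M-\rk F)/2}P_{M|F}(t),
\end{equation*}
where $F$ runs over the flats such that $e\notin F$ and $F\cup e$ is also a flat.
\end{thm}

\begin{lem}\label{lem:values}
Let $d=2i+1\geq3$ and $n\geq d+2$. Then
\begin{equation*}
\tau(U)-\tau(M_X)=C_{i+1}\qquad\text{and}\qquad\tau(R_{Z,W})=2C_{i+1}-C_i.
\end{equation*}
\end{lem}

\begin{proof}
The elements outside $X$ form a parallel class of $T_X$, whose simplification is $U_{d,d+1}$. So $\tau(T_X)=C_{i+1}$, and the first formula follows from \eqref{eq:additive} and Lemma~\ref{lem:splits}(a).

For the second, write $W=Z\cup\{x,y\}$ and take $X=Z\cup\{x\}$. The elements outside $W$ form a parallel class of $R_{Z,W}\setminus\{X\}$. Keep one of them, say $p$, and call the resulting matroid $\Theta$. By \eqref{eq:additive} and Lemma~\ref{lem:splits}(d), it suffices to show that $\tau(\Theta)=C_{i+1}-C_i$.

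The complements of the bases of $\Theta$ are the pairs contained in neither $Z$ nor $\{y,p\}$. So $\Theta$ is the matroid of the graph in which two vertices are joined by three internally disjoint paths, with edge sets $Z$, $\{x\}$ and $\{y,p\}$. Such graphs are treated in \cite{BV}, and we repeat the short computation.

Apply Theorem~\ref{thm:deletion} with $e=x$. A flat $F$ in the sum omits at least two edges from each of $Z$ and $\{y,p\}$. Indeed, if it omitted none from one of these paths then it would contain $x$, and if it omitted exactly one then $F\cup x$ would not be a flat. Hence $\Theta/(F\cup x)$ is a direct sum of two circuits of positive rank, and the sum vanishes. Since $\Theta\setminus x\simeq U_{d,d+1}$ and $\Theta/x\simeq U_{d-2,d-1}\oplus U_{1,2}$, we obtain
\begin{equation*}
P_\Theta(t)=P_{U_{d,d+1}}(t)-tP_{U_{d-2,d-1}}(t).
\end{equation*}
Now take the coefficient of $t^i$ and use \eqref{eq:circuit}.
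\end{proof}

\subsection{Nonexistence}

Both theorems of this section follow from one estimate.

\begin{lem}\label{lem:estimate}
Let $0<i<d/2$ and $3\leq k\leq\min(2i+1,n-d)$. Let $c$ be one of the invariants $[t^i]P_M(t)$ and $[t^i]Q_M(t)$. Suppose $\Phi$ is a functor on $\Mat_{d,n}$ of defect at most $\epsilon$, with
\begin{equation*}
c(M)\leq\dim\Phi(M)\leq c(M)+\epsilon\qquad\text{for all $M$}.
\end{equation*}
Then $(6k-1)\epsilon\geq kC_i-C_{i+1}$.
\end{lem}

\begin{proof}
Adding $d-2i-1$ coloops defines a functor $\Mat_{2i+1,\,n-d+2i+1}\to\Mat_{d,n}$. It sends splits to splits and changes neither $P_M(t)$ nor $Q_M(t)$. Composing $\Phi$ with it, we may assume that $d=2i+1$, so that $c=\tau$.

By Lemma~\ref{lem:values}, every $d$-set $Y$ satisfies
\begin{equation*}
\dim K_Y\geq\dim\Phi(U)-\dim\Phi(M_Y)\geq C_{i+1}-\epsilon,
\end{equation*}
while $\dim\Phi(R_{Z,W})\leq2C_{i+1}-C_i+\epsilon$. Proposition~\ref{prop:inequality} therefore gives
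\begin{equation*}
(2k-1)(C_{i+1}-\epsilon)\leq k(2C_{i+1}-C_i+\epsilon)+3k\epsilon,
\end{equation*}
which rearranges to the claim.
\end{proof}

\begin{thm}\label{thm:no-lift}
Let $0<i<d/2$ and $n\geq d+4$. Neither $[t^i]P_M(t)$ nor $[t^i]Q_M(t)$ is the dimension of a functor on $\Mat_{d,n}$ of defect $0$. In particular, neither has a lift.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:estimate} with $\epsilon=0$. If $i=1$, take $k=3$ and note that $3C_1-C_2=1$. If $i\geq2$, take $k=4$ and note that
\begin{equation}\label{eq:catalan}
C_{i+1}=\frac{2(2i+1)}{i+2}\,C_i<4C_i.
\end{equation}
In both cases we have a contradiction.
\end{proof}

The hypothesis $i>0$ is necessary. A constant functor lifts $P_M(0)=1$, and the top graded piece of the Orlik--Solomon algebra lifts $Q_M(0)$ \cite{GX,EMPV}.

\begin{rem}
Theorem~\ref{thm:no-lift} also restricts the form that a combinatorial interpretation of these coefficients can take. There are no finite sets $S(M)$ of size $[t^i]P_M(t)$ such that $S(N)\subseteq S(M)$ for all weak maps and $S(M)=S(M')\cup S(M'')$ for all splits. Otherwise the spaces of functions on $S(M)$, with their restriction maps, would form a functor of defect $0$.
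\end{rem}

By a \emph{complex of valuative functors} we mean two valuative functors $\Psi^+$ and $\Psi^-$, with natural transformations $\Psi^+\to\Psi^-$ and $\Psi^-\to\Psi^+$ whose two composites are zero. A bounded chain complex gives an example by collecting its even and odd terms. Write $H^+$ and $H^-$ for the two homology functors.

\begin{thm}\label{thm:homology}
Let $0<i<d/2$ and $n\geq d+2i+1$. Suppose $\Psi^\pm$ is a complex of valuative functors on $\Mat_{d,n}$ such that $\dim\Psi^+-\dim\Psi^-$ is one of the invariants $[t^i]P_M(t)$ and $[t^i]Q_M(t)$. Then for some $M$,
\begin{equation*}
\dim H^-(M)>\frac{i}{6(i+2)}\,C_i\geq\frac{C_i}{18}.
\end{equation*}
\end{thm}

\begin{proof}
Let $c$ be the invariant in question, and let $\epsilon$ be the maximum of $\dim H^-(M)$. Then $\dim H^+(M)=c(M)+\dim H^-(M)$ lies between $c(M)$ and $c(M)+\epsilon$. A split gives a short exact sequence of complexes, and hence an exact sequence
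\begin{equation*}
H^-(M'\cap M'')\to H^+(M)\to H^+(M')\oplus H^+(M'').
\end{equation*}
So $H^+$ has defect at most $\epsilon$. Applying Lemma~\ref{lem:estimate} to $H^+$ with $k=2i+1$ and using the equality in \eqref{eq:catalan}, we get
\begin{equation*}
\epsilon\geq\frac{k}{6k-1}\left(1-\frac{2}{i+2}\right)C_i>\frac{i}{6(i+2)}\,C_i.\qedhere
\end{equation*}
\end{proof}

\section{Functors compatible with automorphisms}
\label{sec:equivariant}

We now drop valuativity and allow relabelings. Let $\widetilde{\Mat}_{d,n}$ have the same objects as $\Mat_{d,n}$, an arrow $M\to N$ being a permutation $w\in\Sym_n$ with $N\subseteq wM$. An unlabeled arrow is the one given by the identity permutation. In this section the field is $\QQ$.

If $\Phi$ is a functor on $\widetilde{\Mat}_{d,n}$, then $\Phi(M)$ is a representation of $\Aut(M)$, and $\Phi(M)\to\Phi(N)$ commutes with $\Aut(M)\cap\Aut(N)$. In particular, $K_X$ is a representation of $\Sym_X\times\Sym_{[n]\setminus X}$.

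By \cite{BHMPW}, the representations $\KL^i(M)$ and $\IH^i(M)$ are the coefficients of the equivariant Kazhdan--Lusztig polynomial \cite{GPY} and of the equivariant $Z$-polynomial \cite{PXY}. Write $S^\lambda$ for the irreducible representation of a symmetric group indexed by $\lambda$. For $d=2i+1\geq3$ and $n=d+2$, Gedeon, Proudfoot and Young \cite{GPY} showed that
\begin{equation}\label{eq:uniform-rep}
\KL^i(U)\simeq S^{(3,2^i)}.
\end{equation}
The relaxation formula of Karn, Nasr, Proudfoot and Vecchi \cite{KNPV}, applied to the circuit-hyperplane $X$ of $M_X$, gives an isomorphism
\begin{equation}\label{eq:relaxation}
\KL^i(U)\simeq\KL^i(M_X)\oplus\bigl(S^{(2^i,1)}\boxtimes S^{(2)}\bigr)
\end{equation}
of representations of $\Sym_X\times\Sym_{[n]\setminus X}$.

\begin{thm}\label{thm:stalk}
Let $d=2i+1\geq3$ and $n=d+2$. Suppose $\Phi$ is a functor on $\widetilde{\Mat}_{d,n}$ with $\Phi(M)\simeq\KL^i(M)$ as representations of $\Aut(M)$ for every $M$. Then for $Z=[d-1]$, the cokernel of $\Phi(U)\to\Phi(N_Z)$ has dimension at least $C_i$.
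\end{thm}

\begin{proof}
Put $X=Z\cup\{d\}$ and $Y=Z\cup\{d+1\}$. By \eqref{eq:relaxation} and semisimplicity, $K_X$ has a subrepresentation $A_X\simeq S^{(2^i,1)}\boxtimes S^{(2)}$. Its dimension is $C_{i+1}$. Choose $A_Y\subseteq K_Y$ in the same way. We claim that $A_X\cap A_Y=0$.

Suppose not. The intersection is stable under $\Sym_{d-1}$, so it contains an irreducible $\Sym_{d-1}$-subrepresentation $D$. The transposition $(d+1,d+2)$ acts trivially on $A_X$, and $(d,d+2)$ acts trivially on $A_Y$. Hence all permutations of $\{d,d+1,d+2\}$ act trivially on $D$.

Let $J_m=\sum_{l<m}(l,m)$ be the Jucys--Murphy elements, and let $s_m=(m,m+1)$. Since $D$ is an irreducible $\Sym_{d-1}$-subrepresentation of the irreducible $\Sym_d$-representation $A_X$, the element $J_d$ acts on $D$ by a scalar $a$. The relation $J_{m+1}=s_mJ_ms_m+s_m$ then shows that $J_{d+1}$ and $J_{d+2}$ act on $D$ by $a+1$ and $a+2$.

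On the other hand, by \eqref{eq:uniform-rep}, $D$ lies in the $S^{(2^i,1)}$-isotypic component of the restriction of $S^{(3,2^i)}$ to $\Sym_d$. On that component the joint eigenvalues of $J_{d+1}$ and $J_{d+2}$ are the contents of the two boxes of $(3,2^i)/(2^i,1)$, in some order \cite{OV}. These contents are $2$ and $1-i$, which differ by at least $2$. This contradiction proves the claim.

Since $N_Z\subseteq M_X\cap M_Y$, the kernel of $\Phi(U)\to\Phi(N_Z)$ contains $A_X\oplus A_Y$, and so has dimension at least $2C_{i+1}$. But Lemma~\ref{lem:splits}(b,c), equation \eqref{eq:additive} and Lemma~\ref{lem:values} give
\begin{equation*}
\dim\Phi(U)-\dim\Phi(N_Z)=\tau(V_Z)=2C_{i+1}-C_i.
\end{equation*}
The cokernel therefore has dimension at least $C_i$.
\end{proof}

The same weak map obstructs surjectivity for the full intersection cohomology. In rank $3$, the representation $\IH^1(M)$ is the permutation representation on the lines of $M$. Indeed, it is the sum of $\KL^1(M)$ and the permutation representation on points, and $\KL^1(M)$ is the permutation representation on lines minus that on points \cite{GPY}.

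\begin{thm}\label{thm:IH}
Suppose $\Phi$ is a functor on $\widetilde{\Mat}_{3,5}$ with $\Phi(M)\simeq\IH^1(M)$ as representations of $\Aut(M)$ for every $M$. Then $\Phi(U)\to\Phi(N_{12})$ is not surjective.
\end{thm}

\begin{proof}
Passing from $U$ to $M_{123}$ replaces the three lines $12$, $13$, $23$ by one line and leaves the others alone. So $K_{123}$ contains a copy of $S^{(2,1)}\boxtimes S^{(2)}$. Choose a nonzero vector $v_{12,3}$ in this copy which is fixed by $(1,2)$. It is also fixed by $(4,5)$, so applying permutations gives well-defined vectors $v_{ab,c}\in K_{abc}$ indexed by an unordered pair and a third element. Because $S^{(2,1)}$ has no invariants,
\begin{equation}\label{eq:triangle}
v_{ab,c}+v_{ac,b}+v_{bc,a}=0.
\end{equation}

Suppose that $\Phi(U)\to\Phi(N_{12})$ is surjective. The transposition $(1,2)$ has seven orbits on the lines of $U$, and it fixes each of the six lines of $N_{12}$. Hence its fixed space in the kernel is one-dimensional. This space contains $v_{12,3}$, since $N_{12}\subseteq M_{123}$. It is stable under $\Sym_{\{3,4,5\}}$, and that group acts trivially on it because $(4,5)$ does. Thus $v_{ab,c}$ is independent of $c$; call it $v_{ab}$.

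Now \eqref{eq:triangle} is a system of ten linear equations in the ten vectors $v_{ab}$. If each triple is indexed by its complement, the matrix of the system is the adjacency matrix of the Petersen graph. Its eigenvalues are $3$, $1$ and $-2$, so it is invertible. Therefore $v_{12}=0$, a contradiction.
\end{proof}

\end{document}
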